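\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qed}{\hfill\rule{1.1ex}{1.1ex}\medbreak}
\newcommand{\pf}[1][Proof]{\medskip\noindent{\it #1:\/} }
\newcommand{\remark}{\medskip\noindent\underline{\it Remark:\/} }
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\HR}{{\cal H}}
\newcommand{\PR}{{\cal P}}
\newcommand{\pl}{\partial}
\newcommand{\vr}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\title{Singularity confinement characterizes the recursion relations for Unitary integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\vspace{1cm}

Adler and van Moerbeke \cite{AvM} found recursion relations of arbitrarily high order for integrals over $U(n)$, and proved with Vanhaecke \cite{AvMV} that these relations confine their singularities. This paper proves a converse. Consider all variational recursions which are singular only at $\pm1$, of any order, of any degree and with any dependence on $n$. Those which confine with the pattern $(\pm1,\infty,\mp1)$ turn out to be the recursions for self-dual unitary integrals, up to four constants in the lowest terms. So one singularity pattern determines the whole discrete Painlev\'e II hierarchy. Likewise, the pattern $(0,\infty,\infty,0)$ singles out the recursions for Hermitian matrix integrals.

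\setcounter{section}{-1}
\section{Introduction and main results}

For the self-dual weight $\rho(z)=\exp\sum_1^N\frac{u_i}{i}(z^i+z^{-i})$, set
$$
I_n=\int_{U(n)}\det\rho(U)\,dU,\qquad
x_n=\frac{(-1)^n}{I_n}\int_{U(n)}\det\bigl(U\rho(U)\bigr)\,dU,
$$
so that $v_n:=1-x_n^2=I_{n-1}I_{n+1}/I_n^2$. For $N=1$, the integral $I_n$ counts permutations with no increasing subsequence longer than $n$. By \cite[Corollary 0.3]{AvM},
\begin{equation}\label{AvMrec}
\sum_{i=1}^Nu_iK_{i,n}+nx_n=0,
\end{equation}
for certain polynomials $K_{i,n}$ in $x_{n-i},\dots,x_{n+i}$, built from the $L$-matrix of the Toeplitz lattice. As shown in the Appendix, they are also given by
\begin{equation}\label{gen}
\sum_{i\ge1}K_{i,n}z^i=\frac{v_n\,(g_n^++g_n^-)}{1+x_n(g_n^++g_n^-)+g_n^+g_n^-},
\qquad
g_n^\pm=z\,\frac{x_{n\pm1}+g^\pm_{n\pm1}}{1+x_{n\pm1}g^\pm_{n\pm1}},
\end{equation}
where the second relation defines the formal power series $g_n^\pm(z)$. We take (\ref{gen}) as the definition, for all $n\in\BZ$. Thus
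\begin{align}
K_{1,n}&=v_n(x_{n+1}+x_{n-1}),\nonumber\\
K_{2,n}&=v_n\bigl(x_{n+2}v_{n+1}+x_{n-2}v_{n-1}-x_n(x_{n+1}+x_{n-1})^2\bigr),\nonumber\\
K_{i,n}&=x_{n+i}\,v_n\cdots v_{n+i-1}+x_{n-i}\,v_n\cdots v_{n-i+1}+\ldots,\label{Ktop}
\end{align}
where the dots involve neither $x_{n+i}$ nor $x_{n-i}$.

The relations (\ref{AvMrec}) inherit singularity confinement from the Toeplitz lattice \cite{AvMV}. But confinement was proposed \cite{GRP} as a means of \emph{detecting} integrability, and for that purpose one needs the opposite implication. Does the singularity alone force the integrable structure?

\bigskip\noindent{\bf Singularity confinement:}
Let $R=\BC[x_k,1/v_k:k\in\BZ]$, and let $R[i,j]$ be the subring involving only $x_i,\dots,x_j$. The units of $R$ are the nonzero constants times products of integer powers of the $1\pm x_k$. By a \emph{recursion} of order $m=M+N$, with $M,N\ge1$, we mean a system
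\begin{equation}\label{rec}
E_n:=U_nx_{n+N}+U_n'x_{n-M}+Q_n=0,\qquad n\in\BZ,
\end{equation}
where $U_n,U'_n,Q_n\in R[n-M+1,n+N-1]$ and $U_n,U_n'$ are units. Such a system can be run forwards and backwards as long as no $x_k$ equals $\pm1$. No bound is imposed on degrees, and no relation is assumed between the functions belonging to different $n$.

The recursion is \emph{variational} if $M=N$ and $\pl E_n/\pl x_k=\pl E_k/\pl x_n$ for all $k,n$. That is, $E_n=\pl S/\pl x_n$ for a formal action $S$.

The recursion \emph{confines} if, for each $n$ and each sign $\sg=\pm1$, the solution with initial data $x_{n-m},\dots,x_{n-1}$ behaves as follows near a generic point of the hyperplane $x_{n-1}=\sg$:

\medskip
\noindent{\bf (i)} $x_n$ has a simple pole along the hyperplane;

\noindent{\bf (ii)} the map $(x_{n-m},\dots,x_{n-1})\mapsto(x_{n+1},\dots,x_{n+m})$ is locally biholomorphic and takes the hyperplane into $x_{n+1}=-\sg$.

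\medskip\noindent
This is the pattern $(\pm1,\infty,\mp1)$ of \cite[Corollary 0.7]{AvM}, with the usual requirement that the initial data be recovered afterwards.

\begin{theorem}\label{main}
A variational recursion of order $2N\ge4$ confines if and only if
\begin{equation}\label{hier}
v_nE_n=\sum_{i=1}^Nu_iK_{i,n}+(\alpha n+\beta)\,x_n+\gamma+\delta(-1)^n
\end{equation}
for constants $u_1,\dots,u_N,\alpha,\beta,\gamma,\delta$, with $u_N\ne0$. For $N=1$ the same holds, with the additional condition that $\alpha n+\beta\neq\pm(\gamma+\delta(-1)^n)$ for all $n$.
\end{theorem}

The equations (\ref{hier}) form the discrete Painlev\'e II hierarchy; see \cite{PS,B} for its first members and \cite{CJ,ChT} for Lax pairs. The degrees of the polynomials, the constancy of the $u_i$ and the linear dependence on $n$ are all part of the conclusion.

\remark Denote the right hand side of (\ref{hier}) by $\Ga_n$. Along the Toeplitz flow $\dot x_n=v_n(x_{n+1}-x_{n-1})$, with $\dot u_1=\alpha$, one has $\dot\Ga_n=v_n(\Ga_{n+1}-\Ga_{n-1})$. This follows by linearity from \cite[Corollary 0.5]{AvM}. So every confining variational recursion defines an invariant manifold for the Toeplitz lattice, which reverses the implication used in \cite{AvMV}.

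\remark The values $\pm1$ and the change of sign are normalizations. Any two singular values at each site, with any matching between those at $n-1$ and those at $n+1$, are brought to this form by affine changes of the individual $x_n$.

\bigskip\noindent{\bf Recursions without an action:}
If one prescribes the two extreme terms, as in (\ref{Ktop}), then the existence of an action is itself a consequence of generic confinement.

\begin{theorem}\label{nonvar}
Let $M,N\ge2$, $\kappa_n\in\BC^*$ and $P_n\in R[n-M+1,n+N-1]$. Assume that the recursion
\begin{equation}\label{shape}
\Ga_n:=x_{n+N}\,v_n\cdots v_{n+N-1}+\kappa_n\,x_{n-M}\,v_n\cdots v_{n-M+1}+P_n=0
\end{equation}
confines. Assume also that its singularities are generic: for all $n,\sg$, the limits on $x_{n-1}=\sg$ of
\begin{equation}\label{generic}
x_nv_{n-1},\qquad x_nv_{n+1},\qquad x_k\quad(n-M<k<n+N,\ |k-n|\ge2)
\end{equation}
are algebraically independent. Then $M=N$, $\kappa_n=1$, and $\Ga_n$ equals the right hand side of (\ref{hier}), with $u_N=1$.
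\end{theorem}

\remark Genericity cannot be omitted. If $\Ga_n$ is given by (\ref{hier}), then $v_n(\Ga_{n+1}-\Ga_{n-1})=0$ has the form (\ref{shape}), with $\kappa_n=-1$. It confines, being the same recursion with $\gamma,\delta$ regarded as constants of integration.

\bigskip\noindent{\bf Hermitian integrals:}
The method also applies to the other classical pattern. Consider a formal action $S$ in variables $y_n$, such that each $y_n\,\pl S/\pl y_n$ is a polynomial and
\begin{equation}\label{recy}
\frac{\pl S}{\pl y_n}=U_ny_{n+N}+U_{n-N}y_{n-N}+Q_n(y_{n-N+1},\dots,y_{n+N-1}),
\end{equation}
with $U_n$ a nonzero monomial in $y_{n+1},\dots,y_{n+N-1}$. Let $J$ be the tridiagonal matrix with $J_{n-1,n}=1$, $J_{n,n}=0$ and $J_{n,n-1}=y_n$.

\begin{theorem}\label{herm}
Let $N\ge2$. Suppose that for each $n$, near a generic point of $y_{n-1}=0$, the solution of the recursion $\pl S/\pl y_k=0$ behaves as follows: $y_n$ has a simple pole, $y_n+y_{n+1}$ is regular, and the map $(y_{n-2N},\dots,y_{n-1})\mapsto(y_{n+2},\dots,y_{n+2N+1})$ is locally biholomorphic and takes $y_{n-1}=0$ into $y_{n+2}=0$. Then the recursion reads
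\begin{equation}\label{freud}
y_n\frac{\pl}{\pl y_n}\Tr V(J)=\alpha n+\beta+\gamma(-1)^n,
\end{equation}
for an even polynomial $V$ of degree $2N+2$.
\end{theorem}

This is the discrete Painlev\'e I hierarchy. With right hand side $n$, it is Freud's equation for the Hermitian matrix integral with potential $V$; see \cite{Mag}.

\bigskip\noindent{\bf Earlier work:}
In order two, deriving the $n$-dependence of an equation from confinement goes back to \cite{RGH}. Confinement alone does not imply integrability \cite{HV}, and the second order case is understood through the geometry of rational surfaces \cite{Sa,Ma}. In order four, there are spaces of initial conditions for particular maps \cite{CaT}, and classifications based on invariants of a given form or on Lagrangians \cite{GJTV,Gu}. The difficulties of the confinement method in higher order are discussed in \cite{WGR}. To our knowledge, there is no earlier classification by singularity confinement in which both the order and the degree are unbounded.

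The ``if'' part of Theorem \ref{main} is due to \cite{AvMV} for the recursions (\ref{AvMrec}). We include a direct proof, valid for all values of the constants. The new content is the ``only if'' part, together with Theorems \ref{nonvar} and \ref{herm}. In all three statements the pattern is prescribed. Longer patterns, and the two-component recursions for weights which are not self-dual, are not treated.

\bigskip\noindent{\bf Method:}
We attach to the recursion the one-form $\sum E_n\,dx_n$ on the space of \emph{all} sequences, and blow up that space along the loci $(x_{n-1},x_n,x_{n+1})=(\pm1,\infty,\mp1)$. Section 1 determines all one-forms of bounded range without poles on the exceptional divisors. The main tool is a convexity property of degrees. Sections 2 and 3 show that confinement forces the absence of poles. Section 4 reduces Theorem \ref{herm} to Section 1 by a Miura map. The closest relative of Section 1 known to us is the work of Enriquez and Feigin \cite{EF}, who compute the local integrals of the lattice sine-Gordon system from screening operators. There too, the answer is the logarithm of a continued fraction.

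\section{Regular one-forms on the space of sequences}

In this section the $x_k$ are independent variables.

\subsection{The charts}

For $j\in\BZ$ and $\sg=\pm1$, the \emph{chart} $(j,\sg)$ is the change of variables
\begin{equation}\label{chart}
x_{j-1}=\sg(1-a\vr),\qquad x_j=1/\vr,\qquad x_{j+1}=-\sg(1-b\vr).
\end{equation}
Then
\begin{equation}\label{vs}
v_{j-1}=a\vr(2-a\vr),\qquad v_j=-(1-\vr^2)/\vr^{2},\qquad v_{j+1}=b\vr(2-b\vr).
\end{equation}
Its \emph{parameters} are $a$, $b$ and the $x_k$ with $|k-j|\ge2$. Let $\PR$ be the ring generated by the parameters, by $1/a$, $1/b$, and by the $1/v_k$ with $|k-j|\ge2$. Each $F\in R$ expands as a Laurent series in $\vr$ with coefficients in $\PR$. Let $\nu_j^\sg(F)$ be its order, and $F|$ its value at $\vr=0$ when the order is nonnegative. A statement about $\nu_j$ is meant for both signs. When no chart is named, we use $(0,\sg)$ and write $\nu$. The reflection $k\mapsto-k$ exchanges $\sg$ with $-\sg$ and $a$ with $b$, so every statement below has a mirror image.

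The \emph{parameters of an interval} $I\subset\BZ$ are the $x_k$ with $k\in I$, $|k|\ge2$, together with $a$ if $-1,0\in I$, and $b$ if $0,1\in I$. The leading coefficient of a function $F$ of the $x_k$, $k\in I$, involves only these parameters, apart from a factor $a^{\nu(F)}$ when $I$ ends at $-1$, or $b^{\nu(F)}$ when $I$ begins at $1$. When an interval containing $-1$ is extended one step to the right, to a site $r\ge0$, it gains the parameter
$$
p_0=a,\qquad p_1=b,\qquad p_r=x_r\quad(r\ge2).
$$
The mirror images are $q_0=b$, $q_{-1}=a$ and $q_r=x_r$ for $r\le-2$.

For $r\ge1$ and $n\le0\le n+r$, put
$$
T_{r,n}=(x_{n+r}-s)\,v_n\cdots v_{n+r-1},
$$
where $s=-\sg$ if $n+r=1$, and $s=0$ otherwise. By (\ref{vs}),
\begin{equation}\label{T}
T_{r,n}|\ \ \mbox{(for $n<0$)}\quad\mbox{and}\quad(\vr T_{r,n})|\ \ \mbox{(for $n=0$)}\quad\mbox{equal}\quad p_{n+r}\times\mbox{unit},
\end{equation}
with a unit of $\PR$ not involving $p_{n+r}$.

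Now let $(\Ga_n)$ be a sequence of \emph{bounded range}: $\Ga_n\in R[n-r,n+r]$, with $r$ independent of $n$. In the chart, the form $\omega=\sum\Ga_k\,dx_k/v_k$ becomes
\begin{equation}\label{omega}
\omega=\sum_{|k|\ge2}\Ga_k\frac{dx_k}{v_k}-\frac{\sg\Ga_{-1}}{2-a\vr}\frac{da}{a}
+\frac{\sg\Ga_1}{2-b\vr}\frac{db}{b}+\Theta\,\frac{d\vr}{\vr},
\end{equation}
where
$$
\Theta=-\frac{\sg\Ga_{-1}}{2-a\vr}+\frac{\vr\Ga_0}{1-\vr^2}+\frac{\sg\Ga_1}{2-b\vr}.
$$
Call the sequence \emph{regular} if $\omega$ has no pole at $\vr=0$ in any chart. We do not assume that $\omega$ is closed. Set
$$
\HR_n=\{F\in R:\ \nu_n(F)\ge-1,\ \ \nu_j(F)\ge0\mbox{ for }j\ne n\}.
$$
By (\ref{omega}), the sequence is regular if and only if $\Ga_n\in\HR_n$ for all $n$ and, in every chart $(j,\sg)$,
\begin{equation}\label{res}
G_+-G_-+2\sg G_0=0,\qquad\mbox{where}\quad G_\pm=\Ga_{j\pm1}|,\quad G_0=(\vr\Ga_j)|.
\end{equation}

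\subsection{The forms coming from unitary integrals}

\begin{lemma}\label{K}
For each $r\ge1$, the sequence $(K_{r,n})_{n\in\BZ}$ is regular and its form is closed. Its $G_-,G_0,G_+$ are polynomials of degree $r$ in $(a,b)$, with homogeneous parts of degree $r$ equal to
\begin{equation}\label{top}
2a\,w^{r-1},\qquad w^r,\qquad 2b\,w^{r-1},\qquad\mbox{where } w=\sg(a-b).
\end{equation}
\end{lemma}

\pf Let $X_k=\left(\begin{smallmatrix}1&x_k\\x_k&1\end{smallmatrix}\right)$ and $Z=\left(\begin{smallmatrix}z&0\\0&1\end{smallmatrix}\right)$. For $I=[i,l]$, put
$$
\Delta_I=(g_l^+,1)\,X_lZX_{l-1}Z\cdots ZX_i\,(g_i^-,1)^\top,
$$
a power series in $z$ with constant term $1$. The definition of $g^\pm$ says that
\begin{align*}
ZX_k(g_k^-,1)^\top&=(1+x_kg_k^-)\,(g_{k+1}^-,1)^\top,\\
(g_k^+,1)X_kZ&=(1+x_kg_k^+)\,(g_{k-1}^+,1).
\end{align*}
Hence, for $I'\subset I$, the ratio $\Delta_I/\Delta_{I'}$ does not involve the $x_k$ with $k\in I'$. Since $\Delta_{[n,n]}$ is the denominator in (\ref{gen}), we get
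\begin{equation}\label{logD}
\sum_{r\ge1}K_{r,n}z^r=v_n\frac{\pl}{\pl x_n}\log\Delta_I\qquad(n\in I).
\end{equation}
This proves closedness. In the chart, with $g=g^-_{-1}$ and $g'=g_1^+$,
\begin{align*}
X_{-1}(g,1)^\top&=(1+\sg g)(\sg,1)^\top-\sg a\vr\,(1,g)^\top,\\
(g',1)X_1&=(1-\sg g')(-\sg,1)+\sg b\vr\,(1,g'),
\end{align*}
while $ZX_0Z=\left(\begin{smallmatrix}z^2&z/\vr\\z/\vr&1\end{smallmatrix}\right)$. In the product, the term in $1/\vr$ cancels, and $\Delta_{[-1,1]}|=(1+\sg g)(1-\sg g')D$, where
$$
D=1-z^2+\sg z\left(b\,\frac{1+\sg g'}{1-\sg g'}-a\,\frac{1-\sg g}{1+\sg g}\right).
$$
So for $I\supset[-1,1]$, the coefficients of $\log\Delta_I$ are polynomials in $\vr$ and the parameters. This proves regularity.

Let $S_r$ be the coefficient of $z^r$ in $\log D$. It has degree $r$ in $(a,b)$, with top part $-w^r/r$. By (\ref{omega}), $G_-=-2\sg a\,\pl_aS_r$ and $G_+=2\sg b\,\pl_bS_r$. Together with (\ref{res}), this gives (\ref{top}). \qed

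\subsection{A Liouville theorem}

\begin{lemma}\label{oneside}
{\bf (i)} Let $r\ge1$ and $F=\sum_iF_iK_{r,n}^i$, where the $F_i\in R$ involve only the $x_k$ with $k<n+r$. Then, for $n\le j\le n+r$,
$$
\nu_j^\sg(F)=\min_i\bigl(\nu_j^\sg(F_i)-i\,\delta_{jn}\bigr).
$$
{\bf (ii)} If $F\in R$ and $\nu_j(F)\ge0$ for all $j>n$, then $F$ is a polynomial in $x_n,K_{1,n},K_{2,n},\dots$, with coefficients in $R$ involving only the $x_k$ with $k<n$.
\end{lemma}

\pf (i) Take $j=0$. By (\ref{Ktop}), the difference $K_{r,n}-T_{r,n}$ does not involve $x_{n+r}$. So by Lemma \ref{K} and (\ref{T}), $K_{r,n}$ has order exactly $-\delta_{0n}$, and its leading coefficient is a nonconstant affine function of $p_{n+r}$. This parameter does not occur in the leading coefficients of the $F_i$, except when $n+r=0$. In that case it occurs through the factor $a^{\nu(F_i)}$, which is the same for all terms of minimal order. So the terms of minimal order cannot cancel.

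(ii) Suppose $F$ involves only the $x_k$ with $k\le n+r$, and use induction on $r\ge0$. The number $\nu^\sg_{n+r+1}(F)$ is the order of $F$ along $x_{n+r}=\sg$, so $F$ is a polynomial in $x_{n+r}$. This settles $r=0$. For $r\ge1$, the polynomial $K_{r,n}$ is affine in $x_{n+r}$ with a unit coefficient, so $F$ can be written as in (i). By (i), each $F_i$ again satisfies the hypothesis. \qed

\begin{lemma}\label{convex}
Let $F\ne0$ be a polynomial, of degree $d_k$ in $x_k$. Then for every $j$,
$$
d_{j-1}-2d_j+d_{j+1}\ \ge\ \nu_j^+(F)+\nu_j^-(F).
$$
\end{lemma}

\pf In the chart $(j,\sg)$,
\begin{equation}\label{mono}
(x_{j-1}-\sg)^i\,x_j^k\,(x_{j+1}+\sg)^l=\pm\,a^ib^l\vr^{i+l-k},
\end{equation}
and distinct monomials have distinct images. Let $f(x_{j-1},x_{j+1})$ be the coefficient of $x_j^{d_j}$ in $F$, the other variables being treated as constants. By (\ref{mono}), $f$ vanishes at $(\sg,-\sg)$ with multiplicity at least $d_j+\nu_j^\sg(F)$. With $c$ an indeterminate, consider
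$$
(1+cx)^{d_{j+1}}\,f\Bigl(x,\,-\frac{x+c}{1+cx}\Bigr).
$$
This is a nonzero polynomial in $x$, of degree at most $d_{j-1}+d_{j+1}$. It vanishes at $x=\sg$ to order at least $d_j+\nu_j^\sg(F)$, for both signs $\sg$. \qed

\begin{lemma}\label{tent}
{\bf (i)} If $F\in R$ and $\nu_j(F)\ge0$ for all $j$, then $F$ is constant.

\noindent{\bf (ii)} Every nonzero $F\in\HR_n$ is a polynomial, and its degrees are
$$
d_k=\max(r+1-|k-n|,\,0)
$$
for some integer $r\ge-1$, called the \emph{radius} of $F$.
\end{lemma}

\pf In both cases $F$ is a polynomial, by Lemma \ref{oneside}(ii) and its mirror image. In case (i), the sequence $(d_k)$ is convex by Lemma \ref{convex}. It has finite support, so it vanishes.

In case (ii), the decrements $d_k-d_{k+1}$, for $k\ge n$, are nonincreasing and eventually zero. So they are nonnegative, and positive as long as $d_k>0$. The same holds to the left of $n$. Lemma \ref{convex} at $j=n$ says that the first decrements on the two sides add up to at most $2$. If $d_n>0$, both therefore equal $1$, and so do all later decrements until the degree reaches $0$. \qed

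We give $F=0$ the radius $-1$. By (\ref{mono}), if $F$ has degree $d$ in $x_0$, then its coefficient of $\vr^i$ has degree at most $d+i$ in $(a,b)$. Hence:
\begin{equation}\label{low}
\mbox{\it if all $\Ga_n\in\HR_n$ have radius $<r$, then $G_-,G_0,G_+$ have degree $<r$ in $(a,b)$.}
\end{equation}

\subsection{Classification}

\begin{theorem}\label{class}
The regular sequences of bounded range are exactly the finite sums
$$
\Ga_n=\sum_{i\ge1}u_iK_{i,n}+(\alpha n+\beta)x_n+\gamma+\delta(-1)^n,
$$
with constant coefficients. In particular, every regular one-form of bounded range is closed.
\end{theorem}

\pf A sequence of radius at most $0$ has the form $\Ga_n=\lambda_nx_n+\mu_n$. For it, (\ref{res}) reads
$$
\mu_{j+1}-\mu_{j-1}=\sg(\lambda_{j+1}-2\lambda_j+\lambda_{j-1}).
$$
This holds for both signs exactly when $\lambda_n$ is affine in $n$ and $\mu_n$ has period $2$. With Lemma \ref{K}, this shows that the listed sequences are regular, and it starts an induction on the largest radius $r$.

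Let $(\Ga_n)$ be regular, with all radii at most $r$, where $r\ge1$. By Lemma \ref{tent}(ii), $\Ga_n$ is affine in $x_{n+r}$. So
$$
\Ga_n=F_nK_{r,n}+\Ga_n',
$$
where $F_n,\Ga_n'\in R$ involve only the $x_k$ with $k<n+r$. We claim that $\nu_j(F_n)\ge0$ for all $j$.

\medskip
\noindent$\bullet$ For $j>n+r$ this is trivial, and for $n\le j\le n+r$ it follows from Lemma \ref{oneside}(i).

\noindent$\bullet$ For $j<n$, the variable $x_{n+r}$ is a parameter of the chart. Therefore
\begin{equation}\label{der}
\frac{\pl\Ga_n}{\pl x_{n+r}}=F_n\,v_n\cdots v_{n+r-1}
\end{equation}
has nonnegative order. If $j\le n-2$, the product of the $v$'s has order $0$, and the claim follows.

\noindent$\bullet$ For $j=n-1$, that product has order $1$. But (\ref{res}) expresses $\Ga_n|$ through $\Ga_{n-2}$ and $\Ga_{n-1}$, which do not involve $x_{n+r}$. So (\ref{der}) has order at least $1$, and the claim follows again.

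\medskip
By Lemma \ref{tent}(i), $F_n$ is a constant. Then $\Ga_n'$ lies in $\HR_n$ and does not involve $x_{n+r}$, so its radius is less than $r$. By (\ref{top}) and (\ref{low}), the part of degree $r$ in (\ref{res}) is
$$
2w^{r-1}\bigl(F_{j+1}\,b-F_{j-1}\,a+F_j\,(a-b)\bigr)=0.
$$
Thus $F_n=u_r$ is independent of $n$. The sequence $(\Ga_n')$ is therefore regular, and the induction hypothesis applies to it. \qed

\section{Confinement for variational recursions}

\subsection{Free parameters}

Consider a confining recursion of order $m$, and its solution with independent initial data $x_{-m},\dots,x_{-1}$. For $F\in R[-m,m]$, let $\ord F$ be the order along $x_{-1}=\sg$ of $F$ \emph{evaluated on this solution}. Define $\vr,a,b$ on the solution by (\ref{chart}), with $j=0$.

By confinement, $\ord\vr=1$, the parameters of $[-m,m]$ have finite limits on the hyperplane, and $a$, $b$ and the $v_k$ with $2\le|k|\le m$ have order $0$. Therefore $\ord F\ge\nu(F)$, with equality when $F$ is a unit. Call an interval $I$ \emph{free} if the limits of its parameters are algebraically independent. Then
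\begin{equation}\label{free}
\ord F=\nu(F),\qquad\mbox{if $F$ involves only the $x_k$ in a free interval.}
\end{equation}
The definition of confinement is invariant under reflection, so the mirror images of our arguments are available here too.

\begin{lemma}\label{off}
Suppose that a confining recursion has the form
$$
\Ga_n=\kappa_n\,x_{n+N}\,v_n\cdots v_{n+N-1}+\kappa'_n\,x_{n-M}\,v_n\cdots v_{n-M+1}+P_n=0,
$$
with $\kappa_n,\kappa_n'\in\BC^*$ and $P_n\in R[n-M+1,n+N-1]$. Then $\nu_j(\Ga_n)\ge0$ for all $j\ne n$.
\end{lemma}

\pf By translation and reflection, take $j=0$ and $n<0$. For $n<-N$ there is nothing to prove. For $-N\le n\le-1$, we show by induction that $[n-M,n+N-1]$ is free and that $\nu(\Ga_n)\ge0$. The first interval, $[-m,-1]$, is free by construction.

Suppose $[n-M,n+N-1]$ is free. Write $\Ga_n=\kappa_nT_{N,n}+Q$, with $Q\in R[n-M,n+N-1]$. On the solution $Q=-\kappa_nT_{N,n}$, so $\ord Q\ge0$ by (\ref{T}). By (\ref{free}), $\nu(Q)\ge0$, and hence $\nu(\Ga_n)\ge0$.

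If $n\le-2$, the relation $\Ga_n|=0$ between the limits is affine in $x_{n-M}$, with a unit coefficient. It expresses $x_{n-M}$ through the parameters of $[n-M+1,n+N]$. Both intervals have $m-1$ parameters, so the second one is free as well. \qed

\subsection{The extreme terms}

For a variational recursion, the symmetry of second derivatives gives $U_n=U'_{n+N}$. So $U_n$ is a unit of $R[n+1,n+N-1]$.

\begin{lemma}\label{extreme}
If a variational recursion confines, then $U_n=\kappa_nv_{n+1}\cdots v_{n+N-1}$, with $\kappa_n\in\BC^*$.
\end{lemma}

\pf For $N=1$ this is trivial, so let $N\ge2$. Any $2N$ consecutive $x_l$ are birational coordinates on the space of solutions. For $-N\le k\le-1$, let $\xi_k$ be the vector field on that space with
$$
\xi_kx_l=0\quad(|l-k|<N),\qquad \xi_kx_{k+N}=1/U_k.
$$
(Up to sign, it is the Hamiltonian field of $x_k$ for the symplectic structure attached to the action \cite{V}.) Applying $\xi_k$ to $E_k=0$ gives $\xi_kx_{k-N}=-1/U_{k-N}$. Applying it to $E_i=0$, for $-N\le i<k$, and using the symmetry of second derivatives, gives
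$$
U_{i-N}\,\xi_kx_{i-N}=-\sum_{l=i-N+1}^{k-N}\frac{\pl E_l}{\pl x_i}\,\xi_kx_l.
$$
Here $l\le-N-1$, so $E_l$ is a polynomial in $x_{-1}$ and involves no later variable. The units $U_{i-N}$ and $U_{k-N}$ do not involve $x_{-1}$. By descending induction on $i$, all components of $\xi_k$ in the coordinates $x_{-2N},\dots,x_{-1}$ are regular along $x_{-1}=\sg$. Moreover $\xi_kx_{-1}=0$. So $\xi_k$ does not lower orders. Applying it to $x_0$, to $x_1+\sg$, or to $x_{k+N}$, we find
\begin{equation}\label{peierls}
\nu(U_k)\le1,\ -1,\ 0,\qquad\mbox{according as}\qquad k+N=0,\ 1,\ \ge2.
\end{equation}
For $k\le-2$, these bounds are the exact orders of $v_{k+1}\cdots v_{k+N-1}$. So the unit $\hat U_k=U_k/(v_{k+1}\cdots v_{k+N-1})$ satisfies $\nu(\hat U_k)\le0$ for $-N\le k\le-2$, and trivially for $k<-N$. By translation and reflection,
$$
\nu_j(\hat U_k)\le0,\qquad\mbox{whenever $j\ge k+2$ or $j\le k+N-2$.}
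$$

\noindent$\bullet$ {\bf $N\ge3$.} These two ranges cover all $j$. Each factor $1\pm x_l$ has two simple zeros and two simple poles among the charts, so $\sum_{j,\sg}\nu_j^\sg(\hat U_k)=0$. Hence all these orders vanish. If $x_l$ were the last variable occurring in $\hat U_k$, the orders $\nu_{l+1}^\pm(\hat U_k)$ would be the exponents of $1\mp x_l$, which are not both zero. So $\hat U_k$ is constant.

\noindent$\bullet$ {\bf $N=2$.} Here $U_n=\kappa_n(1-x_{n+1})^{e}(1+x_{n+1})^{e'}$, and (\ref{peierls}) gives $e,e'\le1$ and $e+e'\ge1$. So we can choose $\sg$ such that $U_{-2}(x_{-1})$ has a simple zero at $x_{-1}=\sg$. Since $x_0$ has a simple pole, the equation
$$
E_{-2}=U_{-2}(x_{-1})\,x_0+U_{-4}(x_{-3})\,x_{-4}+Q_{-2}=0
$$
shows that $Q_{-2}$ is regular along $x_{-1}=\sg$. Let $\eta=\pl/\pl x_{-2}$ in the coordinates $x_{-3},\dots,x_0$. Then $\eta x_{-1}=0$, and $\eta x_{-4}=-U_{-4}^{-1}\,\pl Q_{-2}/\pl x_{-2}$ is regular. So $\eta$ does not lower orders, and $\ord\eta x_1\ge1$. Applying $\eta$ to $E_{-1}=0$ gives
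$$
-U_{-1}\,\eta x_1=\frac{\pl E_{-1}}{\pl x_{-2}}=\frac{\pl E_{-2}}{\pl x_{-1}}
=\frac{dU_{-2}}{dx_{-1}}\,x_0+\frac{\pl Q_{-2}}{\pl x_{-1}},
$$
which has order exactly $-1$. Hence $\nu(U_{-1})\le-2$, and both exponents in $U_{-1}$ equal $1$. By translation, the same holds for every $U_n$. \qed

\subsection{Proof of the main Theorem}

\pf[Proof of Theorem \ref{main}, necessity] Put $\Ga_n=v_nE_n$. By Lemmas \ref{extreme} and \ref{off}, the coefficients of $da$, $db$ and $dx_k$ in (\ref{omega}) have no pole. Since $\omega$ is closed, for each parameter $p$ we have
$$
\frac{\pl\Theta}{\pl p}=\vr\,\frac{\pl}{\pl\vr}\bigl(\mbox{coefficient of }dp\bigr)=O(\vr).
$$
So $\Theta=f(1/\vr)+O(\vr)$, where $f$ is a polynomial with constant coefficients. On the solution $\Theta=0$, and therefore $\ord f(1/\vr)\ge1$. This forces $f=0$.

Thus $(\Ga_n)$ is regular, and Theorem \ref{class} gives (\ref{hier}). For $N=1$, the additional condition says that $x_{n+1}$ really has a pole at both values $x_n=\pm1$. \qed

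\pf[Proof of Theorem \ref{main}, sufficiency] Let $\Ga_n$ be the right hand side of (\ref{hier}). For $|k|\le N$, put
$$
\tilde\Ga_k=\Ga_k\quad(k\ne0,1),\qquad\tilde\Ga_0=\vr\Ga_0,\qquad
\tilde\Ga_1=\vr^{-1}(\Ga_1-\Ga_{-1}+2\sg\vr\Ga_0).
$$
By regularity, these are polynomials in $\vr$ and the parameters of $[-2N,2N]$. For $\vr\ne0$, their zero set $W$ is the set of solutions $(x_{-2N},\dots,x_{2N})$ with $x_0\ne0$. The polynomial $\tilde\Ga_k$ involves no $p_l$ with $l>k+N$. By (\ref{vs}) and (\ref{T}), $\tilde\Ga_k|$ is affine in $p_{k+N}$, with a unit coefficient.

Call a point of $W$ \emph{good} if $\vr=0$, $ab\ne0$ and $x_k\ne\pm1$ for $|k|\ge2$. At a good point, the Jacobian of the $\tilde\Ga_k$ with respect to $p_0,\dots,p_{2N}$ is triangular and invertible. So $x_{-2N},\dots,x_{-2},\vr$ are local coordinates on $W$. Since $a\ne0$, so are $x_{-2N},\dots,x_{-1}$. By reflection, so are $x_1,\dots,x_{2N}$. This proves (i) and (ii) at one point of the hyperplane, and hence at its generic point. It remains to find a good point.

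Let $N\ge2$, and take the parameters of $[1-N,N-1]$ as independent variables. We solve the equations at $\vr=0$ from the center outwards.

\medskip
\noindent$\bullet$ The polynomial $G_+=G_--2\sg G_0$ is affine in $x_N$ with a unit coefficient. It is also affine in $q_{1-N}$ with a unit coefficient. So $G_+=0$ determines $x_N$, and the parameters of $[2-N,N]$ are independent. Symmetrically, $G_-=0$ determines $x_{-N}$, and those of $[-N,N-2]$ are independent. Then $G_0=0$ by (\ref{res}).

\noindent$\bullet$ The polynomial $\tilde\Ga_1|$ is affine in $x_{N+1}$ and $x_{-N-1}$, with unit coefficients. Take $x_{N+1}$ as a new independent variable and solve for $x_{-N-1}$.

\noindent$\bullet$ For $k=2,\dots,N$ in turn, the equation $\Ga_k|=0$ is affine in $x_{k+N}$ and in $q_{k-N}$, with unit coefficients. It determines $x_{k+N}$, and the parameters of $[k-N+1,k+N]$ are again independent. The same applies to $k=-2,\dots,-N$.

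\medskip\noindent
Every parameter obtained in this way is nonconstant, so a generic specialization is a good point.

For $N=1$, with $\lambda_n=\alpha n+\beta$ and $\mu_n=\gamma+\delta(-1)^n$, we have
$$
G_-=2u_1a+\sg\lambda_{-1}+\mu_{-1},\qquad G_+=2u_1b-\sg\lambda_1+\mu_1.
$$
By the additional condition, $G_\pm=0$ gives $ab\ne0$. The second step above then yields a good point. \qed

\section{Recursions without an action}

\pf[Proof of Theorem \ref{nonvar}] The hypothesis (\ref{generic}) says that $[1-M,N-1]$ is free. We call its parameters \emph{central}. The two extreme terms of $\Ga_0$ have order $-1$, so $\ord P_0\ge-1$, and $\nu(P_0)\ge-1$ by (\ref{free}). With Lemma \ref{off}, this gives $\Ga_n\in\HR_n$ for all $n$.

By Lemma \ref{tent}(ii), $M=N$. Moreover $\Ga_n-K_{N,n}$ has radius less than $N$, since it lies in $\HR_n$ and does not involve $x_{n+N}$. In particular $\kappa_n=1$. By (\ref{low}), the polynomials $G_-,G_0,G_+$ of the sequence $(\Ga_n)$ have degree $N$ in $(a,b)$, with the top parts (\ref{top}) for $r=N$. In view of Theorem \ref{class}, it suffices to prove (\ref{res}).

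Put $X=-2b\,v_2\cdots v_{N-1}\,x_N$ and $X'=-2a\,v_{-2}\cdots v_{1-N}\,x_{-N}$. We claim that
$$
G_0=X+X'+h_0,\qquad G_+=A\,X+h_+,\qquad G_-=A'X'+h_-,
$$
where $A,A',h_0,h_\pm$ involve only central parameters and are polynomials in $(a,b)$. For $G_0$ this is immediate from (\ref{shape}). Next, $K_{N,1}|$ is affine in $x_N$ and free of $x_{N+1}$, because $(K_{N,n})$ satisfies (\ref{res}). The same is true of $\Ga_1-K_{N,1}$, by its radius. Finally, the coefficient of $x_N$ in $G_+$ is divisible by $b$. Indeed, $b=0$ means $x_1=-\sg$, where all $K_{i,1}$ vanish, so that $\Ga_1$ is independent of $x_N$ by Lemma \ref{oneside}(ii). The claim for $G_-$ follows by reflection.

All three polynomials vanish on the limits of the solution. Since the central parameters are independent and $G_\pm\ne0$, we have $AA'\ne0$. The combination $AA'G_0-A'G_+-AG_-$ involves only central parameters, so it vanishes identically:
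\begin{equation}\label{three}
G_0=\frac{G_+}{A}+\frac{G_-}{A'}.
\end{equation}
Compare the parts of degree $N$ in $(a,b)$. If $A$ had positive degree, then $A'$ would have degree $0$ and $w^N=2aw^{N-1}/A'$, which is impossible. So $A$, and likewise $A'$, is independent of $(a,b)$, and
$$
\sg(a-b)=\frac{2b}{A}+\frac{2a}{A'}.
$$
Thus $A=-2\sg$ and $A'=2\sg$, and (\ref{three}) is the relation (\ref{res}). \qed

\section{Hermitian matrix integrals}

\pf[Proof of Theorem \ref{herm}] In this section, $\Ga_n=y_n\,\pl S/\pl y_n$ and the units are Laurent monomials. The chart at the site $0$ is
\begin{equation}\label{ychart}
y_{-1}=a\vr,\qquad y_0=1/\vr,\qquad y_1=c-1/\vr,\qquad y_2=b\vr,
\end{equation}
with order $\nu=\nu_0$. The parameters gained at the sites $0,1,2,3,\dots$ are $a,c,b,y_3,\dots$. The reflection $k\mapsto1-k$ preserves both $\nu$ and the hypothesis.

\medskip\noindent{\bf Step 1: the extreme terms.}
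For $-N\le k\le-2$, define $\xi_k$ as in Lemma \ref{extreme}. For the same reason as there, it does not lower orders. Apply it to $y_{k+N}$, or to $y_0+y_1$ when $k+N=1$. This gives $\nu(U_k)\le1,0,-1,0$, according as $k+N=0,1,2,\ge3$. These are the orders of $y_{k+1}\cdots y_{k+N-1}$. So $\hat U_k=U_k/(y_{k+1}\cdots y_{k+N-1})$ satisfies $\nu_j(\hat U_k)\le0$ for $j\ge k+2$, and by reflection for $j\le k+N-3$.

If $N\ge4$, this covers all $j$, and $\hat U_k$ is constant as in Lemma \ref{extreme}. If $N\le3$, the only variables in $U_k$ are $y_{k+1}$ and $y_{k+N-1}$. The exponent of $y_{k+N-1}$ is at most $1$ by the above. It is at least $1$, because $\Ga_k$ is a polynomial and $y_{k+N}$ has a pole along $y_{k+N-1}=0$. By reflection, the same holds for $y_{k+1}$. In all cases, $U_k=\kappa_ky_{k+1}\cdots y_{k+N-1}$.

\medskip\noindent{\bf Step 2: $dS$ has no pole in (\ref{ychart}).}
The proof of Lemma \ref{off} applies, with $y_0+y_1$ in place of $x_1+\sg$. It shows that $\nu(\Ga_k)\ge0$ for $k\le-1$, and by reflection for $k\ge2$. It also shows that $[-N-1,N-2]$ is free.

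The limit of $c$ on the solution is nonconstant. For $N\ge3$, this holds because $c$ is a parameter of that free interval. For $N=2$, we have
$$
\frac{\pl\Ga_{-1}}{\pl y_{-2}}=y_{-1}\frac{\pl}{\pl y_{-1}}\frac{\pl S}{\pl y_{-2}}=\kappa_{-2}\,a+O(\vr).
$$
So a constant $c$ would make $\Ga_{-1}|=0$ a nontrivial relation between the independent parameters $a$ and $y_{-2}$.

The coefficients of $da$, $db$ and $dy_k$ in $dS$ have no pole. By closedness, the polar part of $\pl S/\pl c=\pl S/\pl y_1$ has coefficients which are polynomials in $c$ alone. This derivative vanishes on the solution, and the limit of $c$ is nonconstant, so the polar part is zero. The coefficient of $d\vr$ is then treated as in the proof of Theorem \ref{main}.

\medskip\noindent{\bf Step 3: the forms $d\Tr J^{2i}$ have no pole.}
For a large finite section of $J$,
$$
-\sum_{i\ge1}\frac{z^{2i}}{2i}\Tr J^{2i}=\log\det(I-zJ)=\log\sum_{A}\prod_{k\in A}(-z^2y_k),
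$$
where $A$ runs over the sets of sites containing no two neighbors. The sum over $A$ depends on $y_{-1},\dots,y_2$ only as a polynomial in
$$
y_{-1},\qquad y_2,\qquad y_0+y_1,\qquad y_{-1}y_1,\qquad y_0y_2,
$$
and all of these are regular in (\ref{ychart}).

\medskip\noindent{\bf Step 4: the Miura map.}
Substitute $y_n=(1-x_n)(1+x_{n+1})$. In the chart $(0,+1)$ of Section 1, all $y_n$ are regular and invertible. In the chart $(0,-1)$,
\begin{align*}
y_{-2}&=(1-x_{-2})\,a\vr,& y_{-1}&=(2-a\vr)(1+1/\vr),\\
y_1&=(1+x_2)\,b\vr,& y_0&=(2-b\vr)(1-1/\vr).
\end{align*}
Here $y_{-1}+y_0$ is regular, so this is a regular map into the chart (\ref{ychart}) shifted by one site. Hence the pull-back of $dS$, which corresponds to the sequence
\begin{equation}\label{pull}
(1-x_n)\,\Ga_{n-1}-(1+x_n)\,\Ga_n,
\end{equation}
is regular. So is the pull-back of each $d\Tr J^{2i}$.

If $r\ge0$ is the largest integer such that some $\Ga_n$ depends on $y_{n+r}$, then (\ref{pull}) has largest radius $r+1$. For $\Tr J^{2i}$ we have $r=i-1$, because its monomials of largest span are the $y_ny_{n+1}\cdots y_{n+i-1}$. So by Theorem \ref{class}, there is an even polynomial $V$ of degree $2N+2$ such that the pull-back of $d(S-\Tr V(J))$ has radius at most $0$. For this difference there is no such $r$. By the symmetry of second derivatives, it follows that
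$$
d\bigl(S-\Tr V(J)\bigr)=-\sum_n\lambda_n\frac{dy_n}{y_n},
$$
with constants $\lambda_n$. The absence of a pole in each chart reads $\lambda_{j-1}-\lambda_j-\lambda_{j+1}+\lambda_{j+2}=0$. Thus $\lambda_n=\alpha n+\beta+\gamma(-1)^n$, which gives (\ref{freud}). \qed

\section{Appendix: the polynomials $K_{i,n}$ and the $L$-matrix}

We check that (\ref{AvMrec}), with $K_{i,n}$ defined by (\ref{gen}), is the relation of \cite[Corollary 0.3]{AvM}. By \cite[Sections 1.1 and 3]{AvM}, that relation is
$$
nx_n+v_n\sum_{i=1}^Nu_i\,\frac{\pl}{\pl y_n}\bigl(H_i^{(1)}+H_i^{(2)}\bigr)\Big|_{y=x}=0.
$$
Here $x_n,y_n$ are the variables of the Toeplitz lattice, and $H_i^{(k)}=-\frac1i\Tr L_k^i$ are its Hamiltonians. Since $H_i^{(2)}(x,y)=H_i^{(1)}(y,x)$, the coefficient of $u_i$ is $v_n\,\pl H_i/\pl x_n$, where $H_i=-\frac1i\Tr L^i$ and $L=L_1|_{y=x}$.

Truncate $L$ to size $l$, with $l$ large. Then $\sum_iH_iz^i=\log\det(I-zL)$. Up to a diagonal conjugation, $L$ is the matrix of multiplication by $z$ on the monic Szeg\H o polynomials $\Phi_k$, which satisfy $\Phi_k(0)=x_k$. So $\det(I-zL)$ is the reversed polynomial $\Phi_l^*(z)$; see \cite{Si}. Szeg\H o's recursion reads
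$$
(\Phi_k,\Phi_k^*)^\top=X_kZ\,(\Phi_{k-1},\Phi_{k-1}^*)^\top,\qquad\Phi_0=\Phi_0^*=1.
$$
Therefore $\Phi_l^*$ equals $\Delta_{[1,l]}$, evaluated at $x_0=1$ and $x_k=0$ for $k>l$, where $g_1^-=z$ and $g_l^+=0$. Now (\ref{logD}) gives $v_n\,\pl H_i/\pl x_n=K_{i,n}$.

\end{document}
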